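\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[T1]{fontenc}

\newtheorem{prop}{Proposition}[subsection]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{factI}{Fact I}
\newtheorem*{factII}{Fact II}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{dfn}{Definition}

\newcommand{\sN}{\mathsf N}
\newcommand{\sH}{\mathsf H}
\newcommand{\sV}{\mathsf V}
\newcommand{\Hrel}{\mathsf H_{\mathrm{rel}}}
\newcommand{\Par}{\mathsf{Par}}
\newcommand{\St}{\mathsf{St}\,}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\title[A short proof of the quasiconvexity theorem]
{A short proof of the Gerasimov--Potyagailo quasiconvexity theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20F65, 20F67}
\keywords{relative quasiconvexity, convergence action, horosphere,
Floyd metric}

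\begin{document}

\begin{abstract}
Gerasimov and Potyagailo proved that three notions of relative
quasiconvexity agree for subsets of a finitely generated relatively
hyperbolic group, and that for subgroups they agree with dynamical
quasiconvexity. We give a short proof. It rests on an elementary
estimate: seen from a distant vertex, a point of a horosphere is
exponentially close to the parabolic point. The proof uses no
projections, no lifts of relative geodesics and no hyperbolic space.

In the last section the same tools give their criterion for a subgroup
to act cocompactly outside its limit set.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Results and history}
An action of a group $G$ on a compactum $X$ is \emph{3-discontinuous}
if it is properly discontinuous on triples of distinct points, and
\emph{2-cocompact} if it is cocompact on pairs of distinct points. Such
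actions give the dynamical description of relatively hyperbolic groups.
The basic example is the union of a finitely generated relatively
hyperbolic group with its Bowditch boundary.

For subgroups of hyperbolic groups, Bowditch \cite{Bo99} showed that
quasiconvexity is equivalent to \emph{dynamical quasiconvexity}: only
finitely many cosets $gH$ move the limit set of $H$ to a set of a given
size or larger. Osin \cite[Problem 5.3]{Os06} asked for the relative
version. Here a set is \emph{relatively quasiconvex} if the vertices of
relative geodesics joining its points stay near it in the word metric.

Gerasimov and Potyagailo \cite{GP} answered the question with the help
of two more notions. A set is \emph{visibly quasiconvex} if it looks
small from every vertex far from it. It is \emph{relatively
$\alpha$-quasiconvex} if $\alpha$-distorted paths joining its points
stay near it, except where they run deep inside horospheres. Precise
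definitions are in Section~\ref{sec:def}. Our aim is a short proof of
their main theorem.

\begin{thmA}[\cite{GP}]
Let $G$ be a finitely generated group with a 3-discontinuous and
2-cocompact action on a compactum $X$. Let $\alpha$ be an admissible
distortion function, for instance a quadratic polynomial with large
coefficients. For a subset $F$ of the discontinuity domain the
following are equivalent:
\begin{itemize}
\item[---] $F$ is relatively quasiconvex;
\item[---] $F$ is visibly quasiconvex;
\item[---] $F$ is relatively $\alpha$-quasiconvex.
\end{itemize}
If $F$ is a nonempty finite union of orbits of a subgroup $H$, these
properties hold if and only if $H$ is dynamically quasiconvex.
\end{thmA}

In \cite{GP} the theorem is stated for large quadratic $\alpha$. Every
polynomial distortion function is admissible, including the identity.

\begin{cor}
In a finitely generated relatively hyperbolic group, the relatively
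quasiconvex subgroups are exactly the dynamically quasiconvex ones.
\end{cor}

The proof in \cite{GP} studies a relative geodesic through its lift to
the Cayley graph. It develops a theory of projections, bounds the
projections of edges and of horospheres to a horosphere, and deduces
that lifts have quadratic distortion and bounded depth at the vertices
of the relative geodesic. We work with the relative geodesic itself.
The tool is the inequality
\[
\rho_v(x,p)\le C\theta^{\,d(v,x)},\qquad \theta<1,
\]
where $\rho_v$ is the shortcut metric based at $v$ and $x$ lies on the
horosphere at $p$. It shows that horospherical edges shrink
exponentially, as ordinary edges do. Karlsson's summation argument
\cite{Ka03} then applies directly in the relative graph, and the rest
follows by compactness. Besides basic properties of convergence groups,
we quote two results: geometrical finiteness of the action \cite{Ge09},
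and existence of the shortcut metrics \cite{Ge12,GP13}. Both are also
inputs of \cite{GP}, where they underlie the definitions.

Other approaches to parts of Theorem~A are known. Gerasimov \cite{Ge12}
obtains a Karlsson lemma for relative graphs from his theory of
perspective uniformities on graphs that need not be locally finite. It
is combined in \cite{GP16} with a fine hyperbolic graph to study limits
of relative geodesics, to exclude geodesic horocycles and to
characterize dynamical quasiconvexity. These are the closest precedents
for our treatment of relative geodesics, but we do not use them. For
subgroups, short arguments relating relative quasiconvexity to the size
of translates of the limit set appear in \cite[Proposition 2.3]{HPW23}
and \cite[Proposition 4.3]{HM26}. They start from other definitions of
relative quasiconvexity, and the passage to relative geodesics requires
Hruska's equivalence theorem \cite{Hr10}.

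Several ideas below are borrowed. The plan of comparing hulls by
inclusions comes from \cite{GP}. Proposition~\ref{hull} and the limiting
horocycle in Proposition~\ref{second} come from \cite{GP13,GP}, and the
first step of the latter proposition is a variant of their lemma that no
horocycle is based at a conical point. Skipping the deep parts of a
geodesic, in Proposition~\ref{first}, follows Hruska's use of transition
points \cite{Hr10}. All of these are proved here in the form needed.

The second theorem of \cite{GP} follows quickly from the same tools.
Call a subgroup \emph{full} if its intersection with the stabilizer of
each parabolic point is finite or has finite index in that stabilizer.

\begin{thmB}[\cite{GP}]
Let $G$ and $X$ be as in Theorem~A, with nonempty discontinuity domain
$A$. There is $\lambda_0>1$ such that for every subgroup $H$ the
following are equivalent:
\begin{itemize}
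\item[$\mathsf a$:] $H$ is full, and is weakly $\alpha$-quasiconvex for
some distortion function $\alpha(n)=O(\lambda_0^n)$;
\item[$\mathsf b$:] $H$ acts cocompactly on $X\setminus\Lambda H$;
\item[$\mathsf c$:] $H$ is full, and every finite union of $H$-orbits in
$A$ is $\alpha$-quasiconvex for every distortion function
$\alpha(n)=O(\lambda_0^n)$.
\end{itemize}
\end{thmB}

The bound is written $\alpha(n)\le\lambda_0^n$ in \cite{GP}. Since
$\alpha(n)\ge n$, a constant factor has to be allowed when $\lambda_0$
is close to $1$.

\subsection{The structure of the paper}
Section~\ref{sec:def} contains the definitions and the quoted results.
In Section~\ref{sec:kar} we prove the estimate above and the Karlsson
lemma for the relative graph. Theorem~A is proved in
Section~\ref{sec:hull}. Section~\ref{sec:B}, which is not needed for
Theorem~A, proves Theorem~B.

\section{Notation and definitions}\label{sec:def}

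\subsection{Convergence actions}\label{conv}
We adopt the conventions of \cite{GP}. Thus $|X|>2$ and $X=T\sqcup A$,
where $T=\Lambda G$ is the limit set and the discontinuity domain $A$ is
nonempty, open, discrete and $G$-finite. A set is \emph{$G$-finite} if
it meets finitely many $G$-orbits. Points of $A$ have finite
stabilizers.

We fix a connected, locally finite, $G$-invariant graph $\Gamma$ with
vertex set $A$. Its metric is $d$, and $\sN_rE$ is the closed
$r$-neighborhood of $E\subset A$ in this metric. Put
$\partial E=\overline E\cap T$. This set is empty exactly when $E$ is
finite.

A point $p\in T$ is \emph{parabolic} if its stabilizer $\St p$ has limit
set $\{p\}$. The set of such points is $\Par$. A point $q\in T$ is
\emph{conical} if there are distinct $g_n\in G$ and points $a\ne b$ such
that $g_nq\to b$ and $g_nx\to a$ for all $x\ne q$.

The space $X$ is metrizable by Fact~II below. We use the following
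standard properties of convergence groups \cite{Tu94,Tu98,Bo99}.
\begin{itemize}
\item[---] Every sequence of distinct elements of $G$ has a subsequence
$g_n$, with points $a,b\in T$, such that $g_nx\to a$ for all $x\ne b$.
\item[---] A subgroup $H$ acts properly discontinuously on
$X\setminus\Lambda H$, and $\partial(Hx)=\Lambda H$ for all $x\in A$.
\item[---] If $\Lambda H$ is a single point, then this point is parabolic
and is not conical.
\end{itemize}
Note also that if $E\subset A$ is a nonempty finite union of $H$-orbits,
then a subset of $A$ is $H$-finite if and only if it lies in some
$\sN_rE$.

\begin{factI}[{\cite[Main Theorem]{Ge09}}]
The set $\Par$ is $G$-finite, and every point of $T\setminus\Par$ is
conical. For each $p\in\Par$ there is a compact set
$K_p\subset X\setminus\{p\}$ whose translates under $\St p$ cover
$X\setminus\{p\}$.
\end{factI}

\subsection{Shortcut metrics}
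The Floyd map theorem for the locally finite graph $\Gamma$ gives the
following.

\begin{factII}[{\cite{Ge12}, \cite[Sections 2.2 and 3.1]{GP13}}]
There are $\mu\in(0,1)$ and metrics $\rho_v$ on $X$ $(v\in A)$, each
inducing the topology of $X$, such that
$\rho_{gv}(gx,gy)=\rho_v(x,y)$ for $g\in G$, and
\begin{equation}\label{eq:edge}
\rho_v(x,y)\le\mu^{\,d(v,\{x,y\})}
\quad\text{for every edge $\{x,y\}$ of $\Gamma$.}
\end{equation}
\end{factII}

These are the shortcut metrics for the scaling function $\mu^n$. Summing
\eqref{eq:edge} along a geodesic gives
\begin{equation}\label{eq:near}
\rho_v(x,y)\le D\mu^{\,d(v,x)-D}\quad\text{if } d(x,y)\le D.
\end{equation}

\begin{dfn}
For $Z\subset X$ put
$\sV_\eps Z=\{v\in A:\diam_{\rho_v}Z\ge\eps\}$. A set $F\subset A$ is
\emph{visibly quasiconvex} if for each $\eps>0$ the set $\sV_\eps F$
lies in some $\sN_rF$. A subgroup $H$ is \emph{dynamically quasiconvex}
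if for each $\eps>0$ the set
$\{g\in G:\diam_{\rho_v}g\Lambda H\ge\eps\}$ is a finite union of cosets
$gH$.
\end{dfn}

Any two metrics inducing the topology of $X$ are uniformly equivalent.
So the second notion does not depend on $v$. As $A$ is $G$-finite, the
first notion is the same for all equivariant families of such metrics.
In particular nothing is lost by using $\mu^n$ in place of the other
scaling functions allowed in \cite{GP}.

\subsection{Horospheres and the relative graph}
A \emph{system of horospheres} is a $G$-equivariant family of sets
$S_p\subset A$ $(p\in\Par)$, each a nonempty finite union of orbits of
$\St p$. Thus $\partial S_p=\{p\}$. By Fact~I the set of pairs $(x,p)$
with $x\in S_p$ is $G$-finite. Since vertex stabilizers are finite, each
vertex lies in finitely many horospheres.

Fix such a system. The \emph{relative graph} $\Delta$ is obtained from
$\Gamma$ by joining any two vertices of a common horosphere by an edge.
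Its metric $\bar d$ satisfies $\bar d\le d$.

\begin{dfn}
For $F\subset A$ let $\Hrel F$ be the set of vertices of
$\Delta$-geodesics with ends in $F$. The set $F$ is \emph{relatively
quasiconvex} if $\Hrel F$ lies in some $\sN_rF$.
\end{dfn}

\subsection{Distorted paths}
A \emph{path} in $\Gamma$ or $\Delta$ is a map $\gamma$ from an interval
of $\mathbb Z$ to $A$ whose consecutive values are equal or adjacent. An
end of an infinite path means the corresponding limit in $X$. Each index
divides a path into two \emph{halves}.

A \emph{distortion function} is a positive nondecreasing function
$\alpha$ on $\mathbb N$ with $\alpha(n)\ge n$. We call it
\emph{admissible} if $\sum_s\alpha(2s)\mu^s<\infty$. From now on
$\alpha$ is admissible. A $\Gamma$-path $\gamma$ is
\emph{$\alpha$-distorted} if
\begin{equation}\label{eq:dist}
|i-j|\le\alpha\bigl(d(\gamma(i),\gamma(j))\bigr)
\quad\text{for all } i,j.
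\end{equation}
For $Z\subset X$ let $\sH_\alpha Z$ be the set of vertices of
$\alpha$-distorted paths with both ends in $Z$. In particular
$\sH_\alpha p$ is the union of the bi-infinite $\alpha$-distorted paths
with both ends at $p$, the \emph{horocycles} at $p$.

An index $i$ of a path $\gamma$ has \emph{depth greater than $e$} if
$\gamma$ is defined on $[i-e-1,i+e+1]$ and maps this interval into
$\sH_\alpha p$ for some $p\in\Par$. Otherwise its depth is at most $e$.

\begin{dfn}
For $F\subset A$ let $\sH_{\alpha,e}F$ be the set of vertices
$\gamma(i)$, where $\gamma$ is an $\alpha$-distorted path with ends in
$F$ and $i$ has depth at most $e$. The set $F$ is \emph{relatively
$\alpha$-quasiconvex} if, for each sufficiently large integer $e$, the
set $\sH_{\alpha,e}F$ lies in some $\sN_rF$.
\end{dfn}

The proof will show that it suffices to test one sufficiently large $e$.

\section{The Karlsson lemma for the relative graph}\label{sec:kar}

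\subsection{The distance to a parabolic point}
Put $\theta=\sqrt\mu$ and $C_0=2/(\mu(1-\mu))$.

\begin{prop}\label{half}
If $z$ lies on a $\Gamma$-geodesic with ends $x,y\in A$, then
$\rho_v(z,\{x,y\})\le C_0\theta^{\,d(v,z)}$ for every $v\in A$.
\end{prop}

\begin{proof}
Parametrize the geodesic $\gamma$ so that $\gamma(0)=z$, and put
$n=d(v,z)$. For $i,j\ge0$ we have
$d(v,\gamma(-i))+d(v,\gamma(j))\ge i+j$. So, after reversing $\gamma$ if
necessary, $d(v,\gamma(j))\ge j$ for all $j\ge0$. Hence
\[
d(v,\gamma(j))\ge\max\{j,n-j\}=n/2+|j-n/2|\qquad(j\ge0).
\]
By \eqref{eq:edge} the $\rho_v$-length of this half of $\gamma$ is at
most $\sum_j\mu^{n/2+|j-n/2|-1}\le C_0\theta^n$.
\end{proof}

\begin{prop}\label{key}
For $x\in A$ and $p\in\Par$ there is a constant $C$ such that
\[
\rho_v(x,p)\le C\theta^{\,d(v,x)}\quad\text{for all } v\in A.
\]
One constant serves for all pairs $(x,p)$ with $x\in S_p$.
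\end{prop}

\begin{proof}
The orbit $O=(\St p)x$ is infinite. So there are $\Gamma$-geodesics with
ends $x_n,y_n\in O$, passing through vertices $z_n$ at distance at least
$n$ from both ends. Translating by $\St p$, we may assume $z_n\in K_p$.

By Proposition~\ref{half}, $\rho_x(z_n,O)\le C_0\theta^{\,d(x,z_n)}$. If
the $z_n$ took infinitely many values, they would therefore accumulate
at a point of $K_p\cap\partial O=\varnothing$. So we may assume that
$z_n=z$ is constant. Then $x_n,y_n\to p$, and Proposition~\ref{half}
gives in the limit $\rho_v(z,p)\le C_0\theta^{\,d(v,z)}$ for every $v$.
With $D=d(x,z)$, inequality \eqref{eq:near} yields
\[
\rho_v(x,p)\le(D\mu^{-D}+C_0\theta^{-D})\,\theta^{\,d(v,x)}.
\]
A constant that works for $(x,p)$ works for $(gx,gp)$, and the last
assertion follows.
\end{proof}

Together with \eqref{eq:edge}, this gives a constant $C\ge1$ such that
\begin{equation}\label{eq:reledge}
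\rho_v(x,y)\le C\bigl(\theta^{\,d(v,x)}+\theta^{\,d(v,y)}\bigr)
\end{equation}
for every $v\in A$ and every edge $\{x,y\}$ of $\Delta$.

\subsection{Sparse paths}
Call a $\Delta$-path $\gamma$ \emph{sparse} if
$|i-j|\le d(\gamma(i),\gamma(j))$ for all $i,j$. Since $\bar d\le d$,
every $\Delta$-geodesic is sparse.

\begin{prop}\label{karlsson}
For every $\eps>0$ there is an integer $r$ with the following property.
Let $\gamma$ be a sparse $\Delta$-path or an $\alpha$-distorted
$\Gamma$-path, with ends $x,y\in A$. If $\rho_v(x,y)\ge\eps$, then
$\gamma$ has a vertex in $\sN_rv$.
\end{prop}

\begin{proof}
The number of indices $i$ with $d(v,\gamma(i))=s$ is at most $2s+1$ in
the first case and at most $\alpha(2s)+1$ in the second. Suppose that
$\gamma$ misses $\sN_rv$. Summing \eqref{eq:reledge}, respectively
\eqref{eq:edge}, along $\gamma$ bounds $\rho_v(x,y)$ by
\[
2C\sum_{s>r}(2s+1)\theta^s,\qquad\text{respectively}\qquad
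2\sum_{s>r}(\alpha(2s)+1)\mu^s.
\]
Both are less than $\eps$ when $r$ is large.
\end{proof}

\section{Hulls and quasiconvexity}\label{sec:hull}

\subsection{Preliminary results}

\begin{prop}\label{hull}
If $K$ and $Z$ are disjoint closed subsets of $X$, then
$K\cap\sH_\alpha Z$ is finite.
\end{prop}

\begin{proof}
Fix $v\in A$ and $0<\eps<\rho_v(K,Z)$, and take $r$ from
Proposition~\ref{karlsson}. Let $z\in K$ lie on an $\alpha$-distorted
path with ends in $Z$. Each half of the path contains a vertex at
$\rho_v$-distance greater than $\eps$ from $z$, so each half meets
$\sN_rv$. By \eqref{eq:dist}, $d(v,z)\le r+\alpha(2r)$.
\end{proof}

The next statement translates Fact~I into the language of the metrics
$\rho_w$.

\begin{prop}\label{view}
For $v\in A$ and $q\in T$ there is $\eps>0$ such that:
\begin{itemize}
\item[(a)] if $q\notin\Par$, then $\rho_w(v,q)>\eps$ for infinitely many
$w\in A$;
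\item[(b)] if $q\in\Par$ and vertices $x_n$ converge to $q$, then there
are $w_n\in(\St q)v$ with $w_n\to q$ and $\rho_{w_n}(v,x_n)>\eps$ for
large $n$.
\end{itemize}
\end{prop}

\begin{proof}
(a) The point $q$ is conical. With $g_n,a,b$ as in the definition,
$\rho_{g_n^{-1}v}(v,q)=\rho_v(g_nv,g_nq)\to\rho_v(a,b)>0$.

(b) Choose $h_n\in\St q$ with $x_n\in h_nK_q$, and put $w_n=h_nv$. Since
$x_n\to q$, the $h_n$ leave every finite set, so $h_n^{\pm1}v\to q$.
Hence $\rho_{w_n}(v,x_n)\ge\rho_v(h_n^{-1}v,K_q)\to\rho_v(q,K_q)>0$.
\end{proof}

\subsection{Comparison of the hulls}

\begin{prop}\label{first}
There is $e_0$ with the following property. For every $\eps>0$ there is
$r$ such that, for all $F\subset A$ and $e\ge e_0$,
\[
\sV_\eps F\subset\sN_r\Hrel F\qquad\text{and}\qquad
\sV_\eps F\subset\sN_r\sH_{\alpha,e}F.
\]
\end{prop}

\begin{proof}
Given $v\in\sV_\eps F$, choose $x,y\in F$ with $\rho_v(x,y)\ge\eps/2$.
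Proposition~\ref{karlsson}, applied to a $\Delta$-geodesic from $x$ to
$y$, gives the first inclusion.

For the second, put $S'_p=S_p\cup\sH_\alpha p$. By
Proposition~\ref{hull} the set $K_p\cap\sH_\alpha p$ is finite, so $S'$
is a system of horospheres. For $p\ne q$ the set $S'_p\cap S'_q$ has no
accumulation point, so it is finite. Only finitely many of these
intersections contain a given vertex, and $A$ is $G$-finite. Hence their
cardinalities are bounded by some $e_0$.

Let $e\ge e_0$, and let $\gamma$ be a $\Gamma$-geodesic from $x$ to $y$.
It is $\alpha$-distorted. Call an index $i$ deep if its depth is greater
than $e$, and let $p_i$ be a parabolic point witnessing this. If $i$ and
$i+1$ are deep, then $S'_{p_i}$ and $S'_{p_{i+1}}$ share $2e+2>e_0$
vertices, so $p_i=p_{i+1}$. Thus $\gamma$ maps each maximal interval of
deep indices, together with its two neighbors, into one horosphere of
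$S'$.

The first and last indices are not deep. So deleting the deep indices
leaves a sparse path from $x$ to $y$ in the relative graph of $S'$. All
its vertices lie in $\sH_{\alpha,e}F$. Now apply
Proposition~\ref{karlsson} for the system $S'$.
\end{proof}

\begin{prop}\label{second}
For every $e$ there is $n$ such that, for all $F\subset A$,
\[
\Hrel F\cup\sH_{\alpha,e}F\subset\sV_{1/n}F\cup\sN_nF.
\]
\end{prop}

\begin{proof}
Suppose not. Then there are finite paths $\gamma_n$ from $x_n$ to $y_n$
such that $v_n=\gamma_n(0)$ satisfies $\rho_{v_n}(x_n,y_n)<1/n$ and
$d(v_n,\{x_n,y_n\})>n$, and either
\begin{itemize}
\item[(i)] $\gamma_n$ is an $\alpha$-distorted $\Gamma$-path in which
$0$ has depth at most $e$, or
\item[(ii)] $\gamma_n$ is a $\Delta$-geodesic.
\end{itemize}
In both cases \eqref{eq:dist} holds. Translating and passing to a
subsequence, we may assume that the same case occurs for all $n$, that
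$v_n=v$, and that $x_n$ and $y_n$ converge. They have the same limit
$q\in T$.

\smallskip
\emph{The point $q$ is parabolic.} Otherwise Proposition~\ref{view}(a)
gives $\eps>0$ and an infinite set $W$ of vertices $w$ with
$\rho_w(v,q)>\eps$. Take $r$ from Proposition~\ref{karlsson}. For
$w\in W$ and large $n$, both halves of $\gamma_n$ meet $\sN_rw$. By
\eqref{eq:dist} the positive half does so at an index $j\le\alpha(2r)$.
So any finite subset of $W$ is covered, for large $n$, by the balls
$\sN_r\gamma_n(j)$ with $0\le j\le\alpha(2r)$. This is impossible,
because balls of radius $r$ have bounded cardinality.

\smallskip
\emph{Case} (i). Since $\Gamma$ is locally finite, we may assume that
the $\gamma_n$ converge pointwise to an $\alpha$-distorted path
$\gamma:\mathbb Z\to A$. Given $\eps>0$, take $r$ from
Proposition~\ref{karlsson} and let $j>\alpha(r)$. By \eqref{eq:dist} the
part of $\gamma_n$ from $j$ onwards misses $\sN_rv$, so
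$\rho_v(\gamma_n(j),y_n)<\eps$. In the limit
$\rho_v(\gamma(j),q)\le\eps$. The negative half is treated in the same
way. Thus $\gamma$ is a horocycle at $q$ and lies in $\sH_\alpha q$. But
$\gamma_n=\gamma$ on $[-e-1,e+1]$ for large $n$, contrary to the bound
on the depth.

\smallskip
\emph{Case} (ii). A $\Delta$-geodesic cannot meet $S_q$ both at a
negative and at a positive index. Reversing the paths and passing to a
subsequence if necessary, we may assume that
\begin{equation}\label{eq:avoid}
\gamma_n(j)\notin S_q\quad\text{for all $n$ and all $j>0$.}
\end{equation}
By Propositions~\ref{view}(b) and~\ref{karlsson} there are $r$, vertices
$w_n\in(\St q)v$ tending to $q$, and indices $j_n\ge0$ such that
$d(\gamma_n(j_n),w_n)\le r$ for large $n$. By \eqref{eq:near},
$\gamma_n(j_n)\to q$. The $j_n$ are bounded, since
\[
j_n=\bar d(v,\gamma_n(j_n))\le 2d(v,S_q)+1+r.
\]
So there is a least $j\ge0$ such that $\gamma_n(j)\to q$ along some
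subsequence. Pass to this subsequence. As $\gamma_n(0)=v$, we have
$j>0$.

By minimality the vertices $\gamma_n(j-1)$ do not accumulate at $q$.
Hence $\rho_v(\gamma_n(j-1),\gamma_n(j))$ is bounded away from zero, and
by \eqref{eq:reledge} the vertices $\gamma_n(j-1)$ stay in a finite set.
Their $\Delta$-neighbors $\gamma_n(j)$ then lie in the union of a finite
set and finitely many horospheres. The only horosphere accumulating at
$q$ is $S_q$, which contradicts \eqref{eq:avoid}.
\end{proof}

\subsection{Dynamical quasiconvexity}

\begin{prop}\label{dyn}
Let $F\subset A$ be a nonempty finite union of orbits of a subgroup $H$.
Then $F$ is visibly quasiconvex if and only if $H$ is dynamically
quasiconvex.
\end{prop}

\begin{proof}
Put $L=\Lambda H=\partial F$. The inequality $\diam_{\rho_v}gL\ge\eps$
means that $g^{-1}v\in\sV_\eps L$. The group $G$ acts on $A$ with finite
stabilizers and finitely many orbits. So $H$ is dynamically quasiconvex
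if and only if each $\sV_\eps L$ is $H$-finite, that is, lies in some
$\sN_rF$. Since $\sV_\eps L\subset\sV_\eps F$, it remains to find, for
each $\eps>0$, a number $r$ with
\begin{equation}\label{eq:FL}
\sV_{3\eps}F\subset\sV_\eps L\cup\sN_rF.
\end{equation}

If $L$ is empty, then $F$ is finite and \eqref{eq:FL} follows from
\eqref{eq:near}. Otherwise we claim that, for each fixed $x\in F$,
\[
\rho_w(x,L)\to0\quad\text{as } d(w,x)\to\infty.
\]
If $L$ is one point, then this point is parabolic and
Proposition~\ref{key} applies. Let $|L|\ge2$. It suffices to consider
sequences $w_n=g_n^{-1}v$, where $v$ is fixed and $g_n$ converges to a
constant on $X\setminus\{b\}$ for some $b\in T$. Choose
$y\in L\setminus\{b\}$. Then $\rho_{w_n}(x,y)=\rho_v(g_nx,g_ny)\to0$,
which proves the claim.

As $F$ is $H$-finite and $L$ is $H$-invariant, the convergence is
uniform in $x\in F$. So there is $r$ such that $\rho_w(x,L)<\eps$ for
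all $x\in F$ and $w\notin\sN_rF$. For such $w$ we have
$\diam_{\rho_w}F\le\diam_{\rho_w}L+2\eps$, and \eqref{eq:FL} follows.
\end{proof}

\subsection{Proof of Theorem A}
If $\Hrel F$ lies in a bounded neighborhood of $F$, or if
$\sH_{\alpha,e}F$ does for one $e\ge e_0$, then $F$ is visibly
quasiconvex by Proposition~\ref{first}. Conversely, if $F$ is visibly
quasiconvex, then $\Hrel F$ and each $\sH_{\alpha,e}F$ lie in bounded
neighborhoods of $F$ by Proposition~\ref{second}. The assertion about
subgroups is Proposition~\ref{dyn}. \qed

\medskip
The Corollary is the case where $X$ is the union of $G$ and its Bowditch
boundary, $\Gamma$ is a Cayley graph, the horospheres are the left
cosets of the peripheral subgroups, and $F=H$.

\section{Cocompactness outside the limit set}\label{sec:B}

\subsection{Definitions}
A set $E\subset A$ is \emph{$\alpha$-quasiconvex} if $\sH_\alpha E$ lies
in some $\sN_rE$. A subgroup $H$ is \emph{weakly $\alpha$-quasiconvex}
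if there are an $H$-orbit $O\subset A$ and a constant $c$ such that, for
all $x,y\in O$, some $\alpha$-distorted path contained in $\sN_cO$ runs
from $\sN_cx$ to $\sN_cy$. Both notions, like the constant $\lambda_0$,
refer to the fixed graph $\Gamma$.

We prove Theorem~B for any $\lambda_0\in(1,\mu^{-1/2})$. Every
distortion function that is $O(\lambda_0^n)$ is then admissible. Put
$L=\Lambda H$. The implication $\mathsf{c\Rightarrow a}$ follows by
taking $\alpha(n)=n+1$ and using geodesics.

\subsection{Implication $\mathsf{b\Rightarrow c}$}
Choose a compact set $K\subset X\setminus L$ with $HK=X\setminus L$. An
$H$-invariant subset of $A$ that meets $K$ in a finite set is
$H$-finite.

Let $E\subset A$ be a nonempty finite union of $H$-orbits. Apply
Proposition~\ref{hull} to the closed sets $K\setminus E$ and $E\cup L$.
It shows that $\sH_\alpha E\setminus E$ is $H$-finite, so $E$ is
$\alpha$-quasiconvex.

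Suppose that $p\in\Par$ and $H\cap\St p$ is infinite. Then
$Hp\subset L$. Fix $v\in A$. Proposition~\ref{key} gives
$\rho_v(x,L)\le C\theta^{\,d(v,x)}$ for all $x\in HS_p$, so $K\cap HS_p$
is finite. Hence $S_p$ is $H$-finite, and $\St p$ is covered by finitely
many cosets $Hg$. Thus $H\cap\St p$ has finite index in $\St p$. \qed

\subsection{Implication $\mathsf{a\Rightarrow b}$}
Let $O=Hv$ and $c$ be as in the definition of weak quasiconvexity. Let
$x,y\in O$, and let $x',y'$ be the ends of the corresponding path. As
$d(w,O)\to\infty$, the distances $\rho_w(x,x')$ and $\rho_w(y,y')$ tend
to zero by \eqref{eq:near}, and $\rho_w(x',y')$ tends to zero by
Proposition~\ref{karlsson}, uniformly in $x$ and $y$. So $O$ is visibly
quasiconvex.

As in \cite{GP}, consider the Dirichlet set
\[
B=\{x\in A: d(x,v)=d(x,O)\}.
\]
We have $HB=A$, and every $\Gamma$-geodesic from $v$ to a point of $B$
lies in $B$. For any $\eps>0$ and $R$,
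\begin{equation}\label{eq:dir}
\{w\in\sN_RO:\ \rho_w(v,x)>\eps\text{ for some }x\in B\}
\quad\text{is finite.}
\end{equation}
Indeed, by Proposition~\ref{karlsson} such a vertex $w$ is within
$r=r(\eps)$ of some $z\in B$, so $d(w,v)\le r+d(z,O)\le2r+R$.

Suppose that there is a point $q\in\partial B\cap L$. If $q\notin\Par$,
the infinitely many vertices given by Proposition~\ref{view}(a) lie in
$\sV_\eps O$, hence in some $\sN_RO$. This contradicts \eqref{eq:dir}.

So $q\in\Par$. Put $P=\St q$ and apply Proposition~\ref{view}(b) to a
sequence in $O$ tending to $q$. We find infinitely many points of $Pv$
in the $H$-finite set $\sV_\eps O$. Hence some coset $Hg$ contains
infinitely many elements of $P$, and $H\cap P$ is infinite. Since $H$ is
full, $Pv$ lies in some $\sN_RO$. Now Proposition~\ref{view}(b), applied
to a sequence in $B$ tending to $q$, contradicts \eqref{eq:dir}.

Thus $\overline B$ is a compact subset of $X\setminus L$. The action of
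$H$ on $X\setminus L$ is properly discontinuous, so $H\overline B$ is
closed in $X\setminus L$. It contains the dense set $A$. Therefore
$H\overline B=X\setminus L$. \qed

\end{document}
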